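\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Very Free Curves and Triviality of Vector Bundles]
{Very Free Curves, Elliptic Surfaces and Triviality of Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in every characteristic, of a theorem of Biswas and
dos Santos: on a separably rationally connected variety, a vector bundle that
is trivial on rational curves is trivial. One very free curve shows that the
bundle becomes trivial on an \'etale cover. A cycle of two very free curves,
moved in a pencil of plane cubics, shows that this cover has degree one. In
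particular, simple connectedness is proved along the way, without the theorem
of de Jong and Starr.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rational curves have long been used to test vector bundles for triviality, see
for instance \cite[Proposition 1.2]{AW}. Biswas and dos Santos proved the
following criterion, first over $\mathbb{C}$ in \cite{BdS1} and then in all
characteristics in \cite{BdS3}.

\begin{theorem}\label{main}
Let $V$ be a vector bundle on a smooth projective separably rationally
connected variety $X$ over an algebraically closed field. Then $V$ is trivial
if and only if $f^*V$ is trivial for every morphism $f:\PP^1\to X$.
\end{theorem}

Applied to $q_*\OO_Y$, for a finite \'etale cover $q:Y\to X$, the theorem says
that $X$ is simply connected, so every proof has to account for this fact. In
positive characteristic it is due to Koll\'ar, who deduced it from the theorem
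of de Jong and Starr \cite{dJS}, see \cite[Corollaire 3.6]{Deb}.

The simplest earlier proof of Theorem \ref{main} known to us is that of Pan
\cite{Pan}. It starts from Koll\'ar's family of very free curves with the
Lefschetz property \cite[Theorem 3]{Ko2}, compactifies it by stable maps, and
applies Stein factorization for Artin stacks. The construction of that family
in turn needs the smoothing of combs and the simple connectedness of $X$, hence
\cite{dJS}. The proof below uses none of these results. It needs only the
deformation theory of maps from curves and textbook facts about surfaces. It
also works for every normal projective $X$ whose smooth locus contains a very
free curve.

In Section 2, we transport $V$ along the deformations of one very free curve
and find that $V$ is trivial on a finite \'etale cover. A reader who grants
simple connectedness can stop there.

In Section 3, we prove simple connectedness. A nontrivial cover stays
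nontrivial on some cycle of two very free curves. This cycle deforms, so it is
a fibre of an elliptic surface mapping rationally to $X$. But an Euler
characteristic count shows that \'etale covers of such a surface split over its
fibres.

\medskip
\noindent\textbf{Sources of the ideas.}
Trivializing a bundle along the curves through a fixed point is the method of
\cite{AW} and \cite{Pan}. That a bundle trivialized by a separable cover is
trivialized by an \'etale one is proved in \cite{BdS2}; the short argument with
stabilizers that we use also occurs in \cite[Lemma 4.12]{JL}. Following an
unobstructed map while its source varies in moduli is an idea of \cite{GHS} and
\cite{dJS}. The Euler characteristic count is modelled on Serre's \cite{Se},
and Lemma \ref{elliptic} is known, see \cite[Lemma 18]{KY} and the discussion
after it. We have not found the reduction of simple connectedness to that lemma
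in the literature.

\section{Transport of Vector Bundles along Rational Curves}

We work over an algebraically closed field $k$. A morphism $f:\PP^1\to X$ is
\emph{very free} if its image lies in the smooth locus and $f^*T_X$ is ample.
A smooth projective variety is separably rationally connected exactly when it
has such a curve. If $f$ is very free, then $H^1(\PP^1,f^*T_X(-2))=0$, and
therefore
\begin{equation}\label{ev}
\Hom(\PP^1,X)\to X\times X,\quad f\mapsto (f(0),f(\infty)),
\quad\text{is smooth at }[f],
\end{equation}
see \cite[II.3.5]{Ko1}.

From now on, $X$ is a normal projective variety with a very free curve, and $V$
is a vector bundle on $X$ whose pullback by every morphism $\PP^1\to X$ is
trivial.

Let $U$ be a variety and $F:U\times\PP^1\to X$ a morphism, with restrictions
$F_0,F_\infty:U\to X$. Since $F^*V$ is trivial on the fibres of the projection
$p:U\times \PP^1\to U$, cohomology and base change give $F^*V=p^*p_*F^*V$.
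Restricting to $0$ and to $\infty$, we obtain the \emph{transport} isomorphism
\[
\tau:F_0^*V\xrightarrow{\ \sim\ }F_\infty^*V .
\]
It commutes with base change in $U$. The next lemma says that it survives when
the rational curves break.

\begin{lemma}\label{extend}
Let $b$ be a point of a smooth curve $B$, let
$F:(B\setminus\{b\})\times\PP^1\to X$ be a morphism, and extend $F_0$ and
$F_\infty$ to $B$. Then $\tau$ extends to an isomorphism over $B$.
\end{lemma}

\begin{proof}
Blow up points of $B\times\PP^1$ over $b$ until $F$ becomes a morphism
$R\to X$, and put $W=F^*V$. The fibre $\Phi=\sum m_iC_i$ of $R$ over $b$ is
connected, and $W$ is trivial on each $C_i\cong\PP^1$.

Let $v$ be a nonzero rational section of $F_0^*V$. It suffices to show that $v$
and $\tau(v)$ have the same order at $b$. After shrinking $B$, there is a
nowhere vanishing section $s$ of $W$ on $R\setminus\Phi$ which restricts to $v$
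at $0$ and to $\tau(v)$ at $\infty$. Let $d_i\in\mathbb{Z}$ be the order of $s$
along $C_i$, and put $D=\sum d_iC_i$.

Then $s$ is a regular section of $W(-D)$, not identically zero on any $C_i$, so
$D\cdot C_i\le 0$. Since $\sum m_i(D\cdot C_i)=D\cdot\Phi=0$, we get
$D\cdot C_i=0$ for all $i$. This has two consequences. First, $W(-D)$ is
trivial on each $C_i$, so $s$ vanishes nowhere as a section of $W(-D)$. Second,
$D^2=0$, so $D=d\Phi$ for some $d\in\mathbb{Q}$ by Zariski's lemma
\cite[Theorem 9.1.23]{Liu}. Hence the restriction of $s$ to any section of
$R\to B$ has order $d$ at $b$. Apply this to the sections $0$ and $\infty$.
\end{proof}

\begin{prop}\label{etale}
There is a connected finite \'etale Galois cover $q:Y\to X$ such that $q^*V$ is
trivial.
\end{prop}

\begin{proof}
Let $f$ be very free and put $x=f(0)$. By \eqref{ev}, evaluation at $\infty$ is
a morphism $\Hom(\PP^1,X;0\mapsto x)\to X$ which is smooth at $[f]$. So its
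generic fibre has a point over a finite Galois extension $L$ of $k(X)$. Let $G$
be the Galois group and $q:Y\to X$ the normalization of $X$ in $L$. Over a
dense open set $U\subset Y$, our point is a morphism $F:U\times\PP^1\to X$ with
$F_0=x$ and $F_\infty=q$. Transport gives
\[
\tau:V_x\otimes\OO_U\xrightarrow{\ \sim\ }q^*V|_U .
\]
Suppose that, in local frames, an entry of $\tau$ or $\tau^{-1}$ had a pole
along a divisor of $Y$. It would then have a pole on the normalization of a
general curve through a general point of that divisor, against Lemma
\ref{extend}. Since $Y$ is normal, $\tau$ extends to an isomorphism on $Y$.
Thus $q^*V$ is trivial.

The group $G$ acts on $H=H^0(Y,q^*V)$ by $(gs)(y)=s(g^{-1}y)$, and evaluation
$H\to V_{q(y)}$ is bijective for every $y\in Y(k)$. Let $N$ be the kernel of
the action. The sections in $H$ descend to $Y/N$ and trivialize the pullback of
$V$ there. Replacing $Y$ and $G$ by $Y/N$ and $G/N$, we may assume that the
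action on $H$ is faithful. If $g$ fixes a point $y\in Y(k)$, then
$(gs)(y)=s(y)$ for all $s\in H$, so $gs=s$ for all $s$, and $g=1$. Hence $G$
acts freely, and $Y\to Y/G=X$ is \'etale.
\end{proof}

\section{Simple Connectedness and Elliptic Surfaces}

By an \emph{elliptic surface} we mean a smooth projective surface $S$ with a
morphism to a smooth projective curve $B$, whose general fibre is a smooth
curve of genus one, and which has a section, at least one singular fibre, and
no $(-1)$-curve in a fibre. In every characteristic, the canonical bundle
formula and Noether's formula show that $K_S$ is numerically a multiple of a
fibre and that
\begin{equation}\label{chi}
-\sigma^2=\chi(\OO_S)>0\quad\text{for every section }\sigma,
\end{equation}
see \cite[6.8--6.11]{SS}.

\begin{lemma}\label{elliptic}
A finite \'etale cover $\rho:S'\to S$ of an elliptic surface splits over every
fibre of $S\to B$.
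\end{lemma}

\begin{proof}
Fix a section $\sigma$. A connected finite \'etale base change on $B$ does not
change the fibres, so we may assume that $\rho$ splits over $\sigma$. Let $T$
be a connected component of $S'$, of degree $n$ over $S$. We show that $n=1$.

The surface $T$ contains a section $\sigma'$ lying over $\sigma$. So its
generic fibre over $B$ is a geometrically connected \'etale cover of a curve of
genus one, and has genus one. The fibre of $T$ over a singular fibre of $S$ is
singular, and $K_T=\rho^*K_S$ has degree zero on curves in fibres. Thus $T$ is
an elliptic surface.

Since $\rho$ is \'etale, $\sigma'$ and $\sigma$ have the same normal bundle,
and Noether's formula gives $\chi(\OO_T)=n\chi(\OO_S)$. By \eqref{chi},
\[
n\chi(\OO_S)=\chi(\OO_T)=-\sigma'^2=-\sigma^2=\chi(\OO_S)>0 . \qedhere
\]
\end{proof}

\begin{theorem}\label{simply}
Every connected finite \'etale Galois cover $q:Y\to X$ is an isomorphism.
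\end{theorem}

\begin{proof}
Suppose that the Galois group contains an element $g\ne1$.

\smallskip
\emph{A cycle on which the cover does not split.}
Since $\PP^1$ is simply connected, a very free curve on $X$ lifts to a very
free curve on $Y$. By \eqref{ev}, the pairs $(f(0),f(\infty))$ with $f$ very
free on $Y$ form a nonempty open subset $\Omega$ of the irreducible variety
$Y\times Y$. Choose $(y,z)\in\Omega\cap(1\times g)^{-1}\Omega$. We get very
free curves $f_1,f_2$ on $Y$ with
\[
f_1(0)=f_2(0)=y,\qquad f_1(\infty)=z,\qquad f_2(\infty)=gz .
\]
Let $C\subset\PP^2$ be the union of a line and a smooth conic meeting at two
points, and call these points $0$ and $\infty$ on both components. The maps
$qf_1$ and $qf_2$ glue to a morphism $h:C\to X$. The cover $h^*Y$ does not
split. Indeed, a lift of $h$ sending $0$ to $y$ would equal $f_1$ and $f_2$ on
the two components, whereas $z\neq gz$. Moreover,
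\[
H^1(C,h^*T_X)=0,
\]
because the sections vanishing at both nodes form a subsheaf
$f_1^*T_Y(-2)\oplus f_2^*T_Y(-2)$ of finite colength, which has no $H^1$.

\smallskip
\emph{Moving the cycle.}
Let $c=0$ be the equation of $C$, and let $e=0$ be a smooth cubic missing the
nodes of $C$. Consider the flat family
\[
\mathcal{C}=\{c+te=0\}\subset\PP^2\times\A^1,\qquad \mathcal{C}\to\A^1 .
\]
Its general fibre is smooth, its total space is smooth along $C=\mathcal{C}_0$,
and a common zero of $c$ and $e$ gives a section. The obstructions to deforming
$h$ along with its source lie in $H^1(C,h^*T_X)$, so the scheme
$\Hom_{\A^1}(\mathcal{C},X\times\A^1)$ is smooth over $\A^1$ at $[h]$, see
\cite[I.2.17, II.1.7]{Ko1}. Hence there is a connected \'etale neighbourhood
$(B^\circ,b)\to(\A^1,0)$ such that $h$ extends to a morphism
\[
\tilde h:S^\circ=\mathcal{C}\times_{\A^1}B^\circ\to X .
\]

Shrink $B^\circ$ so that $C$ is the only singular fibre. Then $S^\circ$ is
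smooth and has no $(-1)$-curve in a fibre, since both components of $C$ have
square $-2$. Passing to the relatively minimal model over the smooth completion
of $B^\circ$, we embed $S^\circ$ in an elliptic surface $S$.

As $X$ is projective, $\tilde h$ is defined outside a finite subset of $S$. By
purity, a finite \'etale cover of the complement of a finite set in a smooth
surface extends to a finite \'etale cover of the surface \cite[X.3.3]{SGA}. So
$\tilde h^*Y$ extends to $S$. By Lemma \ref{elliptic} it splits over the fibre
$C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A trivial bundle has trivial pullbacks. Conversely, suppose that every $f^*V$
is trivial. By Proposition \ref{etale}, $V$ becomes trivial on a connected
finite \'etale Galois cover of $X$. By Theorem \ref{simply}, this cover is $X$
itself.
\end{proof}

\begin{thebibliography}{BdS13}

\bibitem[AW01]{AW} M.~Andreatta and J.~A.~Wi\'sniewski, \emph{On manifolds
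whose tangent bundle contains an ample subbundle}, Invent. Math. 146 (2001),
209--217.

\bibitem[BdS09]{BdS1} I.~Biswas and J.~P.~dos Santos, \emph{On the vector
bundles over rationally connected varieties}, C. R. Math. Acad. Sci. Paris 347
(2009), 1173--1176.

\bibitem[BdS10]{BdS2} I.~Biswas and J.~P.~dos Santos, \emph{Vector bundles
trivialized by proper morphisms and the fundamental group scheme, II},
arXiv:1004.3609.

\bibitem[BdS13]{BdS3} I.~Biswas and J.~P.~dos Santos, \emph{Triviality criteria
for bundles over rationally connected varieties}, J. Ramanujan Math. Soc. 28
(2013).

\bibitem[Deb03]{Deb} O.~Debarre, \emph{Vari\'et\'es rationnellement connexes},
S\'eminaire Bourbaki, Exp. 905, Ast\'erisque 290 (2003), 243--266.

\bibitem[dJS03]{dJS} A.~J.~de Jong and J.~Starr, \emph{Every rationally
connected variety over the function field of a curve has a rational point},
Amer. J. Math. 125 (2003), 567--580.

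\bibitem[GHS03]{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of
rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[JL26]{JL} T.~Jiang and J.~Li, \emph{Homogeneity of convex rationally
connected varieties}, arXiv:2612.40929.

\bibitem[Kol96]{Ko1} J.~Koll\'ar, \emph{Rational curves on algebraic
varieties}, Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem[Kol03]{Ko2} J.~Koll\'ar, \emph{Rationally connected varieties and
fundamental groups}, in: Higher dimensional varieties and rational points
(Budapest, 2001), Springer, 2003; arXiv:math/0203174.

\bibitem[KY17]{KY} S.~Kondo and S.~Yasuda, \emph{First and second $K$-groups of
an elliptic curve over a global field of positive characteristic},
arXiv:1711.05749.

\bibitem[Liu02]{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves},
Oxford University Press, 2002.

\bibitem[Pan13]{Pan} X.~Pan, \emph{Triviality and split of vector bundles on
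rationally connected varieties}, arXiv:1310.5774.

\bibitem[Ser59]{Se} J.-P.~Serre, \emph{On the fundamental group of a
unirational variety}, J. London Math. Soc. 34 (1959), 481--484.

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SS10]{SS} M.~Sch\"utt and T.~Shioda, \emph{Elliptic surfaces}, Adv.
Stud. Pure Math. 60 (2010), 51--160; arXiv:0907.0298.

\end{thebibliography}

\end{document}
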